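\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}

\begin{document}
\title{Almost Linear Universal Point Sets by Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A universal point set supplies vertex positions for a crossing-free
straight-line drawing of each planar graph on $n$ vertices. Gordon recently
constructed such sets with $n\exp(O(\sqrt{\log n}))$ points. We give a short
proof of this theorem. Our points are the edges of an ordered graph defined by
one rule on digits. This graph contains every noncrossing matching on $2n$
vertices, as we show by cutting the matching into pieces and folding linked
pieces onto each other. A comparison of slopes then gives the drawings.
The only result used without proof is the existence of canonical orders.
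\end{abstract}

\section{Introduction}
\label{sec:introduction}
Call a finite set $P\subset\R^2$ \emph{universal} for $n$-vertex planar graphs
if each of these graphs can be drawn with straight edges, no crossings, and its
vertices at distinct points of $P$. Write $u(n)$ for the minimum size of such a
set.

Is $u(n)$ linear in $n$? This is asked in Problem~45 of The Open Problems
Project~\cite{topp}. Quadratic upper bounds follow from the grid drawings of
de~Fraysseix, Pach, and Pollack~\cite{dfpp} and of Schnyder~\cite{schnyder}.
Bannister, Cheng, Devanny, and Eppstein~\cite{bcde} lowered the leading
constant to $1/4$. They showed that it is enough to find a short permutation
containing all $213$-avoiding permutations of a given length.

For a long time, subquadratic bounds were available only for subclasses, such
as outerplanar graphs~\cite{gritzmann} and planar $3$-trees~\cite{fulek};
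see Table~\ref{tab:bounds}. In the other direction, Scheucher, Schrezenmaier,
and Steiner~\cite{scheucher} showed that $u(n)\ge(1.293-o(1))n$. In 2026,
Gordon~\cite{gordon} determined the exponent of $u(n)$. The purpose of this
paper is a simpler proof of that result.

\begin{table}[t]
\caption{Some upper bounds for universal point sets. We reprove the last one.}
\label{tab:bounds}
\centering
\small
\setlength{\tabcolsep}{6pt}
\begin{tabular}{@{}lll@{}}
\toprule
Graphs & Points & Source \\
\midrule
Outerplanar & $n$ & Gritzmann et al.~\cite{gritzmann} \\
Planar $3$-trees & $O(n^{3/2}\log n)$ & Fulek and T\'oth~\cite{fulek} \\
Planar & $O(n^2)$ & de Fraysseix et al.~\cite{dfpp}, Schnyder~\cite{schnyder} \\
Planar & $n^2/4-\Theta(n)$ & Bannister et al.~\cite{bcde} \\
Planar & $n\exp(O(\sqrt{\log n}))$ & Gordon~\cite{gordon} \\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Gordon~\cite{gordon}]
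\label{thm:main}
Given $n\ge1$, one can explicitly construct a set of
$n\exp\bigl(O(\sqrt{\log n})\bigr)=n^{1+o(1)}$ points that is universal for
$n$-vertex planar graphs.
\end{theorem}

Gordon passes from planar graphs to permutations, from permutations to ordered
forests, and from forests to nested intervals. The intervals receive radii
$\lfloor 2t\,2^{\sqrt{2\log_2t+4}}\rfloor$, where $t$ is a subtree size, and
their midpoints are rounded to dyadic grids. That they fit is shown by
derivative and convexity estimates, with separate cases for dominant children,
balanced children, and small sizes, first for trees and then for forests.

Our proof has no radii or packing estimates. We encode a planar graph directly
as a noncrossing matching, and cut the matching into short pieces, each linked
to at most one other. Two linked pieces can be folded into a single short
noncrossing matching. We embed the folded matching by induction, then use that
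embedding for one piece and its mirror image for the other. The geometric part
also becomes shorter: we draw the vertices in the given canonical order, and do
not need the reordering lemma or the crossing criterion used
in~\cite{bcde,gordon}.

Several ideas come from earlier work. The plan of finding a small family of
intervals that contains every nested system is Gordon's, as is the use of
concentric intervals, which reappear here as the edges between two mirror
images. Fulek and T\'oth~\cite{fulek} had earlier used diagonals of a sparse
grid in a related way. Lemma~\ref{lem:draw} is the reduction of Bannister
et~al.~\cite{bcde}, in essentially the interval form of~\cite{gordon}, with a
more direct proof. Its exponential stretching goes back to~\cite{bmn,fulek}.
The count of linked blocks in Lemma~\ref{lem:cut} is the one behind Jacobson's
data structure for balanced parentheses~\cite{jacobson}. Gordon also reports a
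Lean formalization of an earlier interval construction. We have not examined
it, and our comparisons refer to the proof in~\cite{gordon}.

Section~\ref{sec:matchings} reduces the theorem to a statement about matchings.
Section~\ref{sec:host} defines the host graph and cuts a matching into pieces.
Section~\ref{sec:embedding} folds the pieces and embeds them, and
Section~\ref{sec:count} chooses the parameters.

\section{Point Sets and Noncrossing Matchings}
\label{sec:matchings}
An \emph{ordered graph} is a graph with a linear order on its vertices. An
\emph{embedding} of one ordered graph in another is a strictly increasing map
on vertices that sends edges to edges. Two edges $xy$ and $x'y'$ \emph{cross}
if $x<x'<y<y'$. A \emph{noncrossing matching} is an ordered graph in which no
two edges cross or share a vertex. It may have isolated vertices.

We use canonical orders in the following form.

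\begin{lemma}[de Fraysseix, Pach, and Pollack~\cite{dfpp}]
\label{lem:canonical}
A maximal planar graph on $n\ge3$ vertices has a vertex order $v_1,\ldots,v_n$
and paths $C_2,\ldots,C_n$ from $v_1$ to $v_2$, with $C_2=v_1v_2$, such that
the following holds for $3\le t\le n$. If $C_{t-1}=w_1\cdots w_m$, then the
neighbors of $v_t$ among $v_1,\ldots,v_{t-1}$ are exactly $w_p,\ldots,w_q$ for
some $p<q$, and $C_t=w_1\cdots w_p\,v_t\,w_q\cdots w_m$.
\end{lemma}

\begin{lemma}[Drawing]
\label{lem:draw}
Let $n\ge3$, and let $H$ be an ordered graph on $\{0,\ldots,N-1\}$ in which
every noncrossing matching on $2n$ vertices embeds. Then
\[
 P(H)=\bigl\{(a,N^{N-b}) : ab\in E(H),\ a<b\bigr\}
\]
is universal for $n$-vertex planar graphs.
\end{lemma}
\begin{proof}
By adding edges, we may assume that the graph to be drawn is maximal planar.
We use the notation of Lemma~\ref{lem:canonical}.

\emph{The matching.}
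For each vertex $v$, take two symbols $\ell(v),r(v)$ joined by an edge. Start
with the list $\ell(v_1),r(v_1),\ell(v_2),r(v_2)$. For $t=3,\ldots,n$, insert
the pair $\ell(v_t),r(v_t)$ directly after $\ell(w_p)$. Inserting a consecutive
pair creates no crossing, so the result is a noncrossing matching. If $\ell$
increases along $C_{t-1}$, then the old symbols $\ell(w_q)$ and
$r(w_p),\ldots,r(w_q)$ all come after $\ell(w_p)$, and therefore
\begin{equation}
 \ell(w_p)<\ell(v_t)<\ell(w_q),\qquad
 r(v_t)<r(w_i)\quad(p\le i\le q).
 \label{eq:order}
\end{equation}
In particular, $\ell$ increases along $C_t$, so these statements hold for all
$t$ by induction. Embed the matching in $H$, identify the symbols with their
images, and place each vertex $v$ at $(\ell(v),N^{N-r(v)})\in P(H)$. These
points have distinct abscissas, and each $C_t$ runs from left to right.

\emph{The drawing.}
We show by induction that the drawing induced by $v_1,\ldots,v_t$ has no
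crossings and lies on or below $C_t$. This is clear for $t=2$. Let $t\ge3$, and
let $Y$ be the height of $v_t$. By~\eqref{eq:order}, the heights of
$w_p,\ldots,w_q$ lie in $(0,Y/N]$. Their abscissas are integers, so each edge
of the path $w_p\cdots w_q$ has slope less than $Y/N$ in absolute value. For
$p\le i\le q$, the segment from $w_i$ to $v_t$ climbs at a rate of at least
\[
 \frac{Y-Y/N}{N-1}=\frac YN,
\]
and by~\eqref{eq:order} it stays in the strip $\ell(w_p)\le x\le\ell(w_q)$.
Hence it lies strictly above $C_{t-1}$, except at $w_i$.

Thus the new edge $w_iv_t$ meets the old drawing only at $w_i$. In particular,
no new edge contains another, so the new edges meet each other only at $v_t$.
It also follows that $C_{t-1}$, and with it the old drawing, lies on or below
$C_t$. Finally, the part of the strip on or below $w_pv_tw_q$ is convex,
because $v_t$ is higher than $w_p$ and $w_q$. It contains the ends of the new
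edges, and hence the edges themselves.
\qed
\end{proof}

\section{Mirrored Copies and Linked Pieces}
\label{sec:host}
Fix an even integer $k\ge2$, and put $K=10k$. We identify the integers
$0,\ldots,K^h-1$ with words of $h$ digits in base $K$. The \emph{mirror image}
$\overline w$ of a word $w$ is obtained by replacing each digit $d$ with
$K-1-d$. For $h\ge1$, let $H_h$ be the ordered graph on these $K^h$ words whose
edges join
\begin{equation}
 u\,i\,w\quad\text{to}\quad u\,j\,\overline w,
 \label{eq:host}
\end{equation}
where $i\ne j$ are digits and $u,w$ are possibly empty words. In other terms,
to reach a neighbor we change one digit and mirror all later digits.

The graph $H_1$ is complete. For $h\ge2$, the graph $H_h$ consists of $K$
consecutive copies of $H_{h-1}$, one for each first digit, and each vertex is
joined to its mirror image in every other copy. The map $w\mapsto\overline w$
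reverses the order of $H_h$ and, by~\eqref{eq:host}, sends edges to edges.

To distribute a matching among the copies, we cut it into sets of consecutive
vertices. Call two different sets of such a partition \emph{linked} if an edge
joins them.

\begin{lemma}[Cutting]
\label{lem:cut}
Let $c,m$ be positive integers. A noncrossing matching on at most $cm$ vertices
can be cut into at most $5c$ pieces, each consisting of at most $m$ consecutive
vertices and linked to at most one other piece.
\end{lemma}
\begin{proof}
First cut it into at most $c$ \emph{blocks} of at most $m$ consecutive
vertices. If blocks $I<J$ are linked, then $J$ is the last block linked to $I$,
or $I$ is the first block linked to $J$. Otherwise there would be linked pairs
$I',J$ and $I,J'$ with $I'<I<J<J'$, giving a crossing. So there are at most
$2c$ linked pairs.

For each of the at most $4c$ ordered pairs $(I,J)$ of linked blocks, cut again
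just before the first vertex of $I$ that is matched into $J$. Let $A(I,J)$ be
the piece that begins at this vertex. These pieces are distinct, and there are
at most $5c$ pieces in all.

An edge inside a block does not pass over a cut, since it would cross the edge
that leaves the block at that cut. Next, take two vertices of $I$ matched into
$J$. An edge with one end between them has its other end between them or
between their partners, and so in $I\cup J$. Hence no cut separates the two
vertices, and $A(I,J)$ contains every vertex of $I$ matched into $J$. The only
linked pairs of pieces are therefore the pairs $A(I,J),A(J,I)$.
\qed
\end{proof}

\section{Embedding Matchings}
\label{sec:embedding}
\begin{lemma}[Folding]
\label{lem:fold}
Every noncrossing matching on at most $k^h$ vertices embeds in $H_h$.
\end{lemma}
\begin{proof}
We use induction on $h$. The case $h=1$ holds because $H_1$ is complete. For
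$h\ge2$, apply Lemma~\ref{lem:cut} with $c=2k$ and $m=k^{h-1}/2$. This gives at
most $K$ pieces, which we number $0,1,\ldots$ from left to right. We will place
piece $i$ in the copy of $H_{h-1}$ with first digit $i$, so that different
pieces appear in the correct order. A piece linked to no other embeds in its
copy by induction.

Now let $A$ and $B$ be linked pieces, with numbers $i<j$. The edges
$x_1y_1,\ldots,x_dy_d$ between them are nested, so we can write
\[
 A=A_0\,x_1\,A_1\cdots x_d\,A_d,\qquad
 B=B_d\,y_d\cdots B_1\,y_1\,B_0,
\]
where the $A_s$ and $B_s$ are possibly empty runs of vertices. Any other edge
meeting $A\cup B$ lies within one run, since it can neither leave its piece nor
cross an edge $x_sy_s$. Let $\overline{B_s}$ be $B_s$ in reverse order, with
the same edges. Fold $B$ onto $A$ to obtain
\[
 F=A_0\,\overline{B_0}\;z_1\;A_1\,\overline{B_1}\;\cdots\;
   z_d\;A_d\,\overline{B_d},
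\]
where each edge $x_sy_s$ has become an isolated vertex $z_s$; see
Fig.~\ref{fig:fold}. As a concatenation of noncrossing matchings, $F$ is a
noncrossing matching. It has at most $2m=k^{h-1}$ vertices, so it has an
embedding $f$ in $H_{h-1}$.

Put $f(x_s)=f(y_s)=f(z_s)$. Then $f$ is strictly increasing on $A$ and strictly
decreasing on $B$, so the map
\[
 x\mapsto i\,f(x)\quad(x\in A),\qquad
 y\mapsto j\,\overline{f(y)}\quad(y\in B)
\]
is strictly increasing. It sends edges within a run to edges, because both $f$
and mirroring do. It sends $x_s$ and $y_s$ to $i\,f(z_s)$ and
$j\,\overline{f(z_s)}$, which are adjacent by~\eqref{eq:host}. Treating every
linked pair in this way gives the embedding.
\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=.55cm,y=.55cm,every node/.style={font=\small}]
\draw[thick] (0,0) to[bend left=55] (9.5,0);
\draw[thick] (3,0) to[bend left=60] (5.5,0);
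\draw (1,0) to[bend left=80] (2,0);
\draw (6.5,0) to[bend left=80] (7.5,0);
\foreach \x in {0,1,2,3,5.5,6.5,7.5,8.5,9.5} \fill (\x,0) circle (1.5pt);
\foreach \x/\lab in {0/x_1,1.5/A_1,3/x_2,5.5/y_2,7.5/B_1,9.5/y_1}
 \node at (\x,-.65) {$\lab$};
\node at (4.75,-1.7) {(a)};
\begin{scope}[shift={(13,0)}]
\draw (1,0) to[bend left=80] (2,0);
\draw (4,0) to[bend left=80] (5,0);
\foreach \x in {0,...,6} \fill (\x,0) circle (1.5pt);
\node at (0,-.65) {$z_1$};
\node at (1.5,-.65) {$A_1$};
\node at (4,-.65) {$\overline{B_1}$};
\node at (6,-.65) {$z_2$};
\node at (3,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Two linked pieces (a) and the folded matching (b). Choosing a position
for $z_s$ chooses mirror-image positions for $x_s$ and $y_s$.}
\label{fig:fold}
\end{figure}

\section{Counting the Edges}
\label{sec:count}
\begin{proof}[Theorem~\ref{thm:main}]
For $n\le2$, any $n$ points will do. For $n\ge3$, take
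\[
 h=\Bigl\lceil\sqrt{\log_2(2n)}\,\Bigr\rceil,\qquad k=2^h,\qquad K=10k.
\]
From $(h-1)^2<\log_2(2n)\le h^2$ we get $2n\le k^h<4^hn$. By
Lemmas~\ref{lem:fold} and~\ref{lem:draw}, the set $P(H_h)$ is universal for
$n$-vertex planar graphs, and~\eqref{eq:host} lists its points explicitly.
Every vertex of $H_h$ has degree $h(K-1)$, so
\[
 |P(H_h)|=\tfrac12h(K-1)K^h<5h\,20^hk^h<5h\,80^h\,n
 =n\exp\bigl(O(\sqrt{\log n})\bigr),
\]
as required.
\qed
\end{proof}

We have not optimized the constant in the exponent, and Gordon's finer
estimates give a smaller one. As in~\cite{bcde,gordon}, the ordinates are
exponentially large, so the drawings do not have small area.

The edges of $H_h$, read as intervals, represent every ordered forest on $n$
vertices. By~\cite[Lemma~2]{gordon}, they therefore also give a superpattern of
length $n\exp(O(\sqrt{\log n}))$ for the $213$-avoiding permutations of length
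$n$. Such superpatterns need $\Omega(n\log n)$ entries~\cite{bcde}, so no
choice of $H$ in Lemma~\ref{lem:draw} can show that $u(n)$ is linear.

\end{document}
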